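\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \Z {\mathbb Z}
\def \A {\mathcal A}
\def \B {\mathcal B}
\def \O {\mathcal O}
\def \P {\mathcal P}
\def \Q {\mathcal Q}
\def \R {\mathcal R}
\def \T {\mathcal T}

\begin{document}
\title{Entropy of multiordered actions via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A15, 37A35; Secondary 37A20}
\keywords{Amenable group, multiorder, invariant random order, conditional entropy, orbit equivalence, Pinsker sigma-algebra.}

\begin{abstract}
Suppose that a measure-preserving action of a countable amenable group factors onto a multiorder, that is, an invariant random order of type $\Z$. Downarowicz, Oprocha, Wi\c{e}cek and Zhang proved that the entropy of a process, conditioned on this factor, is the mean entropy of the present given the random past, and that it does not change when the action is replaced by the successor map. We give a short proof by running Kieffer's chain rule argument in each fiber of the factor map. The proof needs no ergodic theorem, no Shearer inequality and no F\o lner property of order intervals, and it yields the entropy formula for orders of any type. We also give short proofs of the two applications of the theorem: the Rudolph--Weiss Theorem, here in its full form, and the description of the Pinsker sigma-algebra by the remote past.
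\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: motivation and plan of the paper}
For a measure-automorphism $T$ and a finite partition $\P$, the classical identity
\begin{equation*}
h(\mu,T,\P)=H(\mu,\P|\P^-)
\end{equation*}
is proved in two steps:
\begin{enumerate}[(1)]
\item the entropy of $\P^{[0,n]}$ is expanded by the chain rule, from left to right,
\item each term is shifted to the origin, where most terms see a long piece of the past $\P^-$.
\end{enumerate}
The set $[0,n]$ is both an order interval and a F\o lner set. In a general amenable group $G$ one has to choose which of these two kinds of sets to expand.

Downarowicz, Oprocha, Wi\c{e}cek and Zhang \cite{DOWZ} study actions $(X,\mu,G)$ which factor onto a \emph{multiorder} $(\tilde\O,\nu,G)$, an invariant random order of type $\Z$ on $G$. Their main result (\cite[Theorems~4.5 and~5.1]{DOWZ}\footnote{We use the numbering of the arXiv version.}, our Theorem~\ref{main}) reads
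\begin{equation}\label{goal}
\begin{split}
h(\mu,G,\P|\Sigma_{\tilde\O})&=\int H(\mu_\prec,\P|\P^-_\prec)\,\mathrm d\nu(\prec)\\
&=\int H(\mu_\prec,\P|\P^+_\prec)\,\mathrm d\nu(\prec)=h(\mu,S,\P|\Sigma_{\tilde\O}).
\end{split}
\end{equation}
Here $\mu_\prec$ is the fiber measure over the order $\prec$, the sigma-algebras $\P^-_\prec$ and $\P^+_\prec$ are the past and the future along $\prec$, and $S$ is the successor map.

Their proof expands order intervals. This computes an auxiliary entropy, which is then compared with the entropy of the $G$-process by two applications of Shearer's inequality. One comparison requires order intervals to be F\o lner sets; this is shown using a free extension and the pointwise ergodic theorem. The other requires F\o lner sets to be almost invariant along the order; this is shown using the mean ergodic theorem. It is noted in \cite{DOWZ} that \eqref{goal} can also be drawn from Danilenko's orbital entropy theory \cite{Da}, which rests on hyperfiniteness of the orbit relation, and that the equality of the outer terms follows from a theorem of Rudolph and Weiss \cite{RW}, which was proved with Ornstein--Weiss towers.

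\smallskip
We expand a F\o lner set of $G$ instead, listing its elements in the random order. This computes the desired entropy directly, so both comparisons disappear. For an order sampled \emph{independently} of the point of $X$, the device is due to Kieffer~\cite{K}. Ward and Zhang \cite{WZ} applied it to conditional entropy, and Alpeev, Meyerovitch and Ryu \cite[Section~3]{AMR} to arbitrary invariant random orders. The last of these is the closest earlier work, and we follow the scheme of its proof. Its result differs from \eqref{goal}: it gives the integral of $H(\mu_\prec,\P|\P^-_{\prec'})$ over two independent orders, whereas \eqref{goal} concerns the diagonal $\prec'\,=\,\prec$. Remark~4.6 of \cite{DOWZ} suggests that the short argument is tied to this independence, and that the F\o lner property of the multiorder can hardly be avoided. Our observation is that independence is irrelevant. A group element moves the fiber measure and the order \emph{together}, and step (2) needs nothing more.

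\smallskip
Section~2 fixes the notation and states the theorem. Section~3 establishes the entropy formula for every factor carrying an equivariant order, of any type. In Section~4 we apply this formula to $G$ and to $\Z$, which completes the proof of \eqref{goal}.

\smallskip
The last two sections are not part of that proof. They shorten the two applications given in \cite{DOWZ}. In Section~5 we prove the Rudolph--Weiss Theorem without the theorems of Ornstein--Weiss and Dye, and without the additional hypothesis of \cite[Theorem~6.2]{DOWZ} that the actions on the factor are free. In Section~6 we recover the description of the Pinsker sigma-algebra without passing to a $\Z$-action.

\section{Multiordered systems and the main theorem}
Probability spaces are standard, partitions are finite and measurable, and actions preserve the measure. The letter $G$ denotes a countably infinite amenable group with unit $e$ and a F\o lner sequence $(F_n)$, so that $|gF_n\setminus F_n|/|F_n|\to0$ for all $g\in G$. After discarding a null set, factor maps are equivariant everywhere.

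\subsection{Orders and the successor map}
The total orders on $G$ form a closed subset of $\{0,1\}^{G\times G}$. An element $g\in G$ sends an order $\prec$ to the order $\prec'\,=g(\prec)$ given by
\begin{equation}\label{act}
a\prec' b\iff ag\prec bg.
\end{equation}
Let $\tilde\O$ be the Borel set of orders isomorphic to $(\Z,<)$. For $\prec\ \in\tilde\O$, let $k\mapsto k^\prec$ be the order isomorphism from $\Z$ onto $(G,\prec)$ with $0^\prec=e$. Each $k^\prec$ is a Borel function of $\prec$. For $I\subset\Z$ we write $I^\prec=\{k^\prec:k\in I\}$.

\begin{defn}[\cite{DOWZ}]
An action $(\tilde\O,\nu,G)$, with $\nu$ an invariant Borel probability measure, is called a \emph{multiorder}. An action $(X,\mu,G)$ together with a factor map $\varphi$ onto a multiorder is a \emph{multiordered system}. Its \emph{successor maps} are
\begin{equation*}
S(x)=1^{\varphi(x)}(x)\ \text{ on }X,\qquad \tilde S(\prec)=1^\prec(\prec)\ \text{ on }\tilde\O.
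\end{equation*}
\end{defn}

The next lemma is \cite[Theorem~3.5]{DOWZ}. It gives a meaning to the last term of \eqref{goal} and is used only for that term.

\begin{lem}\label{succ}
The maps $S$ and $\tilde S$ are measure-automorphisms, $\varphi\circ S=\tilde S\circ\varphi$, and
\begin{equation}\label{iter}
S^k(x)=k^{\varphi(x)}(x)\qquad(k\in\Z).
\end{equation}
\end{lem}

\begin{proof}
Let $g=k^\prec$. By \eqref{act}, the map $a\mapsto ag$ is an isomorphism from $(G,g(\prec))$ to $(G,\prec)$ taking $e$ to $k^\prec$. Hence $i^{g(\prec)}g=(i+k)^\prec$ for all $i$. As $\varphi$ is equivariant, the maps $S_k(x)=k^{\varphi(x)}(x)$ satisfy $S_i\circ S_k=S_{i+k}$ and $S_0=\mathrm{id}$. So $S$ is a bijection and \eqref{iter} holds. This bijection preserves $\mu$, because on each of the countably many sets $\{x:1^{\varphi(x)}=g\}$ it agrees with the measure-preserving map $g$. The same argument applies to $\tilde S$. Finally, $\varphi(S(x))=1^{\varphi(x)}(\varphi(x))=\tilde S(\varphi(x))$.
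\end{proof}

\subsection{Conditional entropy}
We write $H(m,\P|\B)$ for the Shannon entropy of a partition $\P$ given a sigma-algebra $\B$, under a probability measure $m$. We use the following textbook properties (see e.g.\ \cite[Chapter~1]{D}).
\begin{itemize}
\item \emph{Chain rule:} $H(m,\P\vee\Q|\B)=H(m,\Q|\B)+H(m,\P|\Q\vee\B)$.
\item \emph{Monotonicity:} $H(m,\P|\B)$ lies in $[0,\log|\P|]$ and is nonincreasing in $\B$. It vanishes exactly when $\P\subset\B$ modulo $m$.
\item \emph{Continuity:} if $\B_n$ increase and generate $\B$, then $H(m,\P|\B_n)\downarrow H(m,\P|\B)$.
\end{itemize}
Given an action $(X,\mu,G)$, a set $D\subset G$ and a total order $\prec$ on $G$, put
\begin{equation*}
\P^D=\bigvee_{a\in D}a^{-1}(\P),\qquad \P^-_\prec=\P^{\{a\,:\,a\prec e\}},\qquad \P^+_\prec=\P^{\{a\,:\,e\prec a\}}.
\end{equation*}
For a factor map $\pi:(X,\mu,G)\to(Y,\nu,G)$, let $\Sigma_Y$ be the corresponding invariant sigma-algebra on $X$ and let $\mu=\int\mu_y\,\mathrm d\nu(y)$ be the disintegration. Almost every $\mu_y$ is carried by $\pi^{-1}(y)$, and $H(\mu,\Q|\Sigma_Y)=\int H(\mu_y,\Q)\,\mathrm d\nu(y)$ for every partition~$\Q$. For almost every $y$ and all $g\in G$ we have
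\begin{equation}\label{move}
g(\mu_y)=\mu_{g(y)}\qquad\text{and}\qquad g(\P^D)=\P^{Dg^{-1}}.
\end{equation}
The first equality holds by uniqueness of the disintegration, the second by definition. The conditional entropy of the process generated by $\P$ is\footnote{The proof of Theorem~\ref{formula} does not assume that this limit exists.}
\begin{equation*}
h(\mu,G,\P|\Sigma_Y)=\lim_{n\to\infty}\frac1{|F_n|}H(\mu,\P^{F_n}|\Sigma_Y).
\end{equation*}

We can now state the main theorem. Neither ergodicity nor freeness is assumed.

\begin{thm}[{\cite[Theorems~4.5 and~5.1]{DOWZ}}]\label{main}
Let $(X,\mu,G,\varphi)$ be a multiordered system with successor map $S$, and let $(\mu_\prec)$ be the disintegration of $\mu$ over the multiorder $(\tilde\O,\nu,G)$. Then all equalities in \eqref{goal} hold for every partition $\P$ of $X$.
\end{thm}

\section{Conditional entropy with respect to an ordered factor}

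\begin{defn}
An \emph{equivariant order} on an action $(Y,\nu,G)$ is a measurable map $y\mapsto\ \prec_y$ into the total orders on $G$ such that $\prec_{g(y)}\,=g(\prec_y)$ for all $g\in G$ and almost all $y$.
\end{defn}

\begin{thm}\label{formula}
Let $(Y,\nu,G)$ be a factor of $(X,\mu,G)$ with an equivariant order $y\mapsto\ \prec_y$. Then, for every partition $\P$ of $X$,
\begin{equation*}
h(\mu,G,\P|\Sigma_Y)=\int H(\mu_y,\P|\P^-_{\prec_y})\,\mathrm d\nu(y).
\end{equation*}
\end{thm}

\begin{proof}
For a finite set $D\subset G$, and for $D=G$, consider the entropy of the present given the part of the past which lies in $D$:
\begin{equation*}
J_D(y)=H\bigl(\mu_y,\P\big|\P^{\{a\in D\,:\,a\prec_y e\}}\bigr),\qquad \Phi(D)=\int J_D\,\mathrm d\nu.
\end{equation*}
For finite $D$ the function $J_D$ is measurable, since $\{a\in D:a\prec_y e\}$ takes finitely many values, each on a measurable set. If finite sets $K$ increase to $G$, then $J_K\downarrow J_G$ by continuity, so $J_G$ is measurable and $\Phi(K)\downarrow\Phi(G)$. By monotonicity, $\Phi$ is nonincreasing and takes values in $[0,\log|\P|]$. The integral in the theorem is $\Phi(G)$.

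Let $F\subset G$ be finite and nonempty. Listing $F$ in the order $\prec_y$ and applying the chain rule, we get
\begin{equation*}
H(\mu_y,\P^F)=\sum_{g\in F}H\bigl(\mu_y,\P^{\{g\}}\big|\P^{\{a\in F\,:\,a\prec_y g\}}\bigr).
\end{equation*}
Transport the term indexed by $g$ by the map $g$. By \eqref{move}, the measure becomes $\mu_{g(y)}$ and the partition $\P^{\{g\}}$ becomes $\P$. By \eqref{act}, the conditioning set becomes
\begin{equation*}
\{a\in F:a\prec_y g\}\,g^{-1}=\{b\in Fg^{-1}:b\prec_{g(y)}e\}.
\end{equation*}
So this term equals $J_{Fg^{-1}}(g(y))$ for almost every $y$. Since $\nu$ is invariant, integration gives the exact identity
\begin{equation}\label{key}
H(\mu,\P^F|\Sigma_Y)=\sum_{g\in F}\Phi(Fg^{-1}).
\end{equation}
A finite set $K$ is contained in $Fg^{-1}$ unless $kg\notin F$ for some $k\in K$. This excludes at most $\sum_{k\in K}|kF\setminus F|$ elements $g\in F$. Thus \eqref{key} yields
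\begin{equation*}
\Phi(G)\le\frac1{|F|}H(\mu,\P^F|\Sigma_Y)\le\Phi(K)+\log|\P|\sum_{k\in K}\frac{|kF\setminus F|}{|F|}.
\end{equation*}
Take $F=F_n$, let $n\to\infty$, and then let $K$ increase to $G$.
\end{proof}

An order independent of $X$ is a special case. The resulting formula is known (\cite[Theorem~3.1]{AMR}, see also \cite{K}); we record it for Sections~5 and~6.

\begin{cor}\label{indep}
Let $(Y,\nu,G)$ be any factor of $(X,\mu,G)$ and let $(\Omega,\lambda,G)$ be an action with an equivariant order $\omega\mapsto\ \prec_\omega$. Then
\begin{equation*}
h(\mu,G,\P|\Sigma_Y)=\iint H(\mu_y,\P|\P^-_{\prec_\omega})\,\mathrm d\lambda(\omega)\,\mathrm d\nu(y).
\end{equation*}
\end{cor}

\begin{proof}
Apply Theorem~\ref{formula} to the factor $Y\times\Omega$ of $(X\times\Omega,\mu\times\lambda,G)$ and to the lift of $\P$. The fiber measures are $\mu_y\times\delta_\omega$, so the integrand is as stated and $H(\mu\times\lambda,\P^F|\Sigma_{Y\times\Omega})=H(\mu,\P^F|\Sigma_Y)$ for all finite $F$.
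\end{proof}

\section{Passage to the successor map and proof of the main theorem}
Theorem~\ref{formula} applies to $\Z$ as well as to $G$, and in each fiber the two actions have the same past. The latter fact is also the link used in \cite[Section~5]{DOWZ}.

\begin{proof}[Proof of Theorem~\ref{main}]
On $(\tilde\O,\nu,G)$, the identity map and the map reversing each order are both equivariant orders. Hence, by Theorem~\ref{formula}, both integrals in \eqref{goal} equal $h(\mu,G,\P|\Sigma_{\tilde\O})$.

By Lemma~\ref{succ}, $\varphi$ is also a factor map from $(X,\mu,S)$ to $(\tilde\O,\nu,\tilde S)$. The fiber measures are the same, as they do not depend on the action. Theorem~\ref{formula} for the group $\Z$, with the constant order $<$, gives
\begin{equation*}
h(\mu,S,\P|\Sigma_{\tilde\O})=\int H\Bigl(\mu_\prec,\P\Big|\bigvee_{k<0}(S^k)^{-1}(\P)\Bigr)\,\mathrm d\nu(\prec).
\end{equation*}
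By \eqref{iter}, the maps $S^k$ and $k^\prec$ coincide on $\varphi^{-1}(\prec)$, so $(S^k)^{-1}(\P)=(k^\prec)^{-1}(\P)$ modulo $\mu_\prec$. The integrand is therefore $H(\mu_\prec,\P|\P^-_\prec)$ almost everywhere.
\end{proof}

\section{The Rudolph--Weiss Theorem via independent labels}
To compare two arbitrary amenable groups in the same way, we need a random order which both of them accept. Kieffer's order by independent labels does this, because its distribution makes no reference to the group law. The proof below uses only the known Corollary~\ref{indep}, but we are not aware of this deduction in print.

\begin{thm}[{\cite[Theorem~2.6]{RW}, without ergodicity}]\label{RW}
Let $(X,\mu,G)$ and $(X,\mu,\Gamma)$ be free actions of countable amenable groups whose orbits coincide. Let $\Sigma_Y$ be a $G$-invariant sigma-algebra containing the sets $X_{\gamma,g}=\{x:\gamma(x)=g(x)\}$ for all $\gamma\in\Gamma$ and $g\in G$. Then $\Sigma_Y$ is $\Gamma$-invariant and, for every partition $\P$,
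\begin{equation*}
h(\mu,G,\P|\Sigma_Y)=h(\mu,\Gamma,\P|\Sigma_Y).
\end{equation*}
\end{thm}

\begin{rem}
Taking suprema over $\P$, one also obtains \cite[Theorem~6.2]{DOWZ}, where $\Sigma_Y$ is assumed invariant under both groups and both act freely on $Y$. Indeed, the actions on $X$ are then free. Moreover, if $\gamma(x)=g'(x)$ and $y=\pi(x)$, then $\gamma(y)=g(y)$ holds only for $g=g'$. So $X_{\gamma,g}=\pi^{-1}\{y:\gamma(y)=g(y)\}$ modulo $\mu$, as observed in \cite[Lemma~6.3]{DOWZ}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{RW}]
Invariance follows from $\gamma^{-1}(A)=\bigcup_g\bigl(X_{\gamma,g}\cap g^{-1}(A)\bigr)$. Thus $(Y,\nu)$ is a factor of both actions, with the same fiber measures $\mu_y$.

Let $\lambda^G$ be the product of Lebesgue measures on $[0,1]^G$, with the shift $(g(\omega))_a=\omega_{ag}$. Almost every $\omega$ is injective, and the rule $a\prec_\omega b\iff\omega_a<\omega_b$ defines an equivariant order. By Corollary~\ref{indep},
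\begin{equation}\label{iid}
h(\mu,G,\P|\Sigma_Y)=\iint H\Bigl(\mu_y,\P\Big|\bigvee_{g\,:\,\omega_g<\omega_e}g^{-1}(\P)\Bigr)\,\mathrm d\lambda^G(\omega)\,\mathrm d\nu(y),
\end{equation}
and the same formula holds for $\Gamma$.

For almost every $x$, the relation $\gamma(x)=g(x)$ is a bijection between $\Gamma$ and $G$ matching the units. Since all $X_{\gamma,g}$ lie in $\Sigma_Y$, this bijection depends only on $y=\pi(x)$; call it $b_y:\Gamma\to G$. For almost every $y$ and all $\gamma$ we then have $\gamma^{-1}(\P)=b_y(\gamma)^{-1}(\P)$ modulo $\mu_y$. Hence the integrand of \eqref{iid} for $G$ at $(y,\omega)$ equals the integrand for $\Gamma$ at $(y,\omega\circ b_y)$. The map $\omega\mapsto\omega\circ b_y$ sends $\lambda^G$ to $\lambda^\Gamma$, so the inner integrals agree.
\end{proof}

\section{The Pinsker sigma-algebra via the chain rule}
In this section $(X,\mu,G)$ is an arbitrary action and $(\tilde\O,\nu,G)$ is an arbitrary multiorder, not necessarily a factor of $X$. Sigma-algebras on $X$ are completed with respect to $\mu$. We omit $\mu$ from the notation and write $h(\R)$ for the unconditional entropy $h(\mu,G,\R)$. The \emph{Pinsker sigma-algebra} of the process generated by $\P$, and its \emph{remote past} along $\prec\ \in\tilde\O$, are
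\begin{equation*}
\Pi_G(\P)=\{A\in\P^G:h(\{A,A^c\})=0\},\qquad \T_\prec=\bigcap_{n\ge1}\P^{(-\infty,-n]^\prec}.
\end{equation*}

\begin{thm}[{\cite[Theorem~7.4]{DOWZ}}]\label{pinsker}\hfill
\begin{enumerate}[a)]
\item $A\in\Pi_G(\P)$ if and only if $A\in\T_\prec$ for $\nu$-almost every $\prec$.
\item $\Pi_G(\P)=\bigcap_{g\in G}\T_{g(\prec)}$ for $\nu$-almost every $\prec$.
\end{enumerate}
\end{thm}

\begin{rem}
For a) we adapt the classical entropy argument for $\Z$-processes (see \cite{RS}), in place of the reduction to a relative theorem for $\Z$-actions made in \cite{DOWZ}. The passage from a) to b) is that of \cite{DOWZ}, with the measurability details added.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{pinsker}]
For every partition $\R$, Corollary~\ref{indep} with $Y$ trivial gives
\begin{equation}\label{ext}
h(\R)=\int H(\R|\R^-_\prec)\,\mathrm d\nu(\prec),
\end{equation}
while \eqref{act} and \eqref{move} give
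\begin{equation}\label{shift}
g^{-1}\bigl(\R^-_{g(\prec)}\bigr)=\R^{\{a\,:\,a\prec g\}},\qquad g^{-1}(\T_{g(\prec)})=\T_\prec.
\end{equation}
Since $\nu$ is invariant, a property of almost every $\prec$ is almost surely shared by all the orders $g(\prec)$.

a) Let $A\in\P^G$ and $\Q=\{A,A^c\}$. Suppose first that $h(\Q)=0$. By \eqref{ext}, $\Q\subset\Q^-_\prec$ almost surely, and then by \eqref{shift}, $\Q^{\{g\}}\subset\Q^{\{a\,:\,a\prec g\}}$ for all $g$. Induction over $g=0^\prec,1^\prec,\dots$ shows that $\Q^-_\prec=\Q^G$. Hence
\begin{equation*}
h(\P)\le h(\P\vee\Q)=\int H(\P|\P^-_\prec\vee\Q^G)\,\mathrm d\nu\le\int H(\P|\P^-_\prec)\,\mathrm d\nu=h(\P),
\end{equation*}
so the two integrands agree almost surely. Fix a typical $\prec$ and put $\P_n=\P^{\{n^\prec\}}$ and $\B_n=\P^{(-\infty,n]^\prec}$. By \eqref{shift} and invariance of $\Q^G$,
\begin{equation*}
H(\P_n|\B_{n-1}\vee\Q^G)=H(\P_n|\B_{n-1})\qquad(n\in\Z).
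\end{equation*}
By monotonicity the same holds with $\Q$ in place of $\Q^G$. Expanding $H(\P_n\vee\Q|\B_{n-1})$ in the two possible ways, we get $H(\Q|\B_{n-1})=H(\Q|\B_n)$. This constant sequence tends to $H(\Q|\P^G)=0$ as $n\to+\infty$. So $A\in\B_n$ for all $n$, i.e.\ $A\in\T_\prec$.

Conversely, suppose that $A\in\T_\prec$ almost surely. By \eqref{shift}, $\Q^G\subset\T_\prec\subset\P^-_\prec$ almost surely, so $h(\P\vee\Q)=h(\P)$ by \eqref{ext}. For a finite set $F$ and a typical $\prec$, the chain rule along $\prec$, monotonicity and \eqref{shift} give
\begin{equation*}
H(\P^F|\Q^F)\ge\sum_{g\in F}H\bigl(\P\big|\P^-_{g(\prec)}\vee\Q^G\bigr)=\sum_{g\in F}H\bigl(\P\big|\P^-_{g(\prec)}\bigr).
\end{equation*}
The last sum integrates to $|F|h(\P)$. Hence $H(\Q^F)\le H((\P\vee\Q)^F)-|F|h(\P)$, and so $h(\Q)\le h(\P\vee\Q)-h(\P)=0$.

b) Put $\A_\prec=\bigcap_g\T_{g(\prec)}$. We claim that for each $f\in L^2(\mu)$ the map $\prec\ \mapsto\mathbb E(f|\A_\prec)\in L^2(\mu)$ is Borel. The corresponding statement holds for each family $\P^{[-m,-n]^\prec}$, which takes countably many values, each on a Borel set. It passes to increasing joins and decreasing intersections by martingale convergence. It passes to the intersection of two families by von Neumann's alternating projection theorem.\footnote{If $E$ and $E'$ are orthogonal projections in a Hilbert space, then $(EE')^n$ converges strongly to the orthogonal projection onto the intersection of their ranges.} This proves the claim.

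Testing on a countable dense set of functions $f$, we see that $\{\prec\ :\A_\prec=\Pi_G(\P)\}$ is a Borel set. It does not depend on $\nu$, so by the ergodic decomposition we may assume $\nu$ ergodic. Since $\A_{g(\prec)}=\A_\prec$, the same test functions show that $\A_\prec$ almost surely equals one sigma-algebra $\A$. A set belongs to $\A$ if and only if it belongs to almost every $\T_\prec$. By a), $\A=\Pi_G(\P)$.
\end{proof}

\end{document}
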